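\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title{Complex gonality of the modular curve $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the modular curves $X_0(N)$ of gonality $5$ and $6$ over $\C$, and the $\C$-gonality of $X_0(N)$ for every $N<148$. We also show that $X_0(157)$ has $\C$-gonality $7$, and we find the exact gonality, over $\Q$ and over $\C$, at fourteen levels between $240$ and $1344$.
\end{abstract}

\maketitle

\section{Introduction}

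For a curve $X$ over a field $k$, the \emph{gonality} $\gon_kX$ is the smallest degree of a non-constant function in $k(X)$.

The curves $X_0(N)$ of $\C$-gonality $2$, $3$ and $4$ were found by Ogg \cite{Ogg}, Hasegawa and Shimura \cite{HS}, and Jeon and Park \cite{JP}, respectively. Najman and Orli\'c \cite{NO} classified those of $\Q$-gonality $4$, $5$ and $6$. Their main theorem tabulates both gonalities for $N<145$ and for many larger $N$. Recently Orli\'c \cite{O7} corrected the $\Q$-gonality of $X_0(133)$ to $7$ and proved that no other $X_0(N)$ has this $\Q$-gonality.

Less is known over $\C$, because an exhaustive search for functions over $\F_p$ says nothing about functions over larger fields. In the tables of \cite{NO}, $34$ of the $\C$-gonalities are only confined to an interval, the first at $N=82$. The classification over $\C$ had stopped at gonality $4$. Our main result is the following.

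\begin{thm}\label{main}
The gonalities of $X_0(N)$ are as in Tables \ref{T1} and \ref{T2}. Together with \cite{NO}, this determines $\gon_\C X_0(N)$ for every $N<148$.
\end{thm}

We also complete the next two steps of the classification.

\begin{thm}\label{penta}
The curve $X_0(N)$ is pentagonal over $\C$ if and only if $N\in\{76,82,97,113,169\}$.
\end{thm}

\begin{thm}\label{hexa}
The curve $X_0(N)$ is hexagonal over $\C$ if and only if
\begin{align*}
N\in\{&84,86,90,93,105,106,108,110,112,115\text{--}118,122\text{--}124,127\text{--}129,133,\\
&135\text{--}137,139,141,144\text{--}147,149,151,155,159,161,162,164,173,176,177,\\
&179,181,188,199,215,227,239,251,311\}.
\end{align*}
\end{thm}

To our knowledge $X_0(157)$ is the first curve $X_0(N)$ shown to have $\C$-gonality $7$.

We now describe the methods. Whereas \cite{NO} reduces modulo good primes, our main tool is reduction modulo a prime exactly dividing $N$. A function of small degree then specializes to two functions which match at nearly all supersingular points. This is in the spirit of admissible covers \cite{HM}; see \cite{Co} for curves with two rational components. Our second tool is the linear system of the fixed points of an involution, which is used over $\Q$ in \cite{O7} for $N=145$. The new upper bounds come from explicit functions and from involutions not of Atkin--Lehner type. For $N=82$ and $113$, graded Betti numbers as in \cite{JP} would offer another route, but we construct the functions directly.

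The new calculations are comparisons of $q$-expansions, point counts and linear algebra over prime fields. They were done by hand, and we print the data needed to repeat them.

\section{Notation}

We write $\psi(N)$ for the index of $\Gamma_0(N)$, $w_m$ for the Atkin--Lehner involutions, and $X_0^+(N)=X_0(N)/w_N$. The Riemann--Roch space of a divisor $D$ is $L(D)$ and its dimension is $\ell(D)$. For an involution $w$, let $R_w$ be the sum of its fixed points and $\nu(w)=\deg R_w$. The values $\nu(w_m)$ come from Ogg's class number formula \cite{Ogg}.

We use the following standard automorphisms; see \cite{Bars}. For $4\mid N$, let $S$ be the involution $\tau\mapsto\tau+\frac12$ and let $S'=w_NSw_N$. Both are defined over $\Q$, commute with $w_m$ for odd $m$, and have quotient $X_0(N/2)$. If $4\,\|\,N$, they generate a group $S_3$ containing $w_4$. If $8\mid N$, they commute and $X_0(N)/\langle S,S'\rangle\cong X_0(N/4)$. For $h=3,4,12$ and $(h,M)=1$, the map $X_0(h^2M)\to X_0(M)$, $\tau\mapsto h\tau$, is Galois over $\C$ with group $A_4$, $S_4$, $S_4\times A_4$, respectively.

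Besides the bounds on $\C$-gonalities in \cite{NO}, we quote these results.
\begin{itemize}
\item[(K1)] $\gon_\C X_0(N)\ge5$ for all the levels $N$ treated in Sections \ref{sec:res} and \ref{sec:four} \cite{Ogg,HS,JP}.
\item[(K2)] The $\Q$-gonality of $X_0(N)$ is $4$ for $N=38,191$, is $6$ for $N=181$, and is $8$ for $N=134$. It exceeds $6$ for $N=102$, $132$, $140$, $152$, $175$, $187$, $201$, $212$, $217$, $233$, $241$, $247$, $277$ \cite{NO,O7}.
\item[(K3)] The $\C$-gonality of $X_0^+(N)$ is $4$ for $N=197,211,229$. It exceeds $4$ for $N=187$, $201$, $217$, $233$, $247$ \cite{O4}. These last five curves have genus $7$ or $8$, so they carry no $g^2_6$.
\item[(K4)] For $N=187,212,217,277$, every involution of $X_0(N)$ is conjugate to an Atkin--Lehner involution \cite{KM}.
\end{itemize}

\section{Lower bounds}

The Castelnuovo--Severi inequality states that if maps $X\to Y$ and $X\to Z$ of degrees $m$ and $n$ generate the function field of $X$, then $g(X)\le mg(Y)+ng(Z)+(m-1)(n-1)$.

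Our curves have rational points, so a unique $g^1_d$ is defined over $\Q$. A curve of genus at least $5$ and gonality at most $3$ has a unique gonal pencil. Hence:
\begin{itemize}
\item[($*$)] If $\gon_\Q X_0(N)>6$ and $u$ is an involution over $\Q$ whose quotient has genus at least $5$, then no non-constant function of degree at most $7$ over $\C$ is $u$-invariant.
\end{itemize}

Ogg's point counting argument also bounds the complex gonality.

\begin{lem}\label{count}
If $X/\Q$ has good reduction at $p$ and $q$ is a power of $p$, then $\#X(\F_q)\le(q+1)\gon_\C X$.
\end{lem}
\begin{proof}
By specialization there is a non-constant $f\in\overline\F_q(X)$ of degree $d\le\gon_\C X$. Let $f'$ be obtained by raising its coefficients to the $q$th power. The functions $f'$ and $f^q$ agree on $X(\F_q)$. They have different degrees $d$ and $qd$, so they agree at no more than $d+qd$ points.
\end{proof}

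\subsection{Fixed points of involutions}

Let $w$ be an involution of a complex curve $X$, with quotient map $\pi:X\to Y$. Then $R_w\sim\pi^*\eta$, where $\eta$ is the class of degree $\nu(w)/2$ defining the double cover. The invariant functions in $L(R_w)$ are constant, and $\ell(R_w)=1+\ell(\eta)$.

\begin{lem}\label{inv}
Let $f$ have degree $d=\gon_\C X$ and polar divisor $A$, and suppose $f\circ w\ne f$.
\begin{itemize}
\item[a)] We have $\nu(w)\le2d$.
\item[b)] If $\nu(w)\ge2d-2$, then $f$ is a quotient of two elements of $L(R_w)$.
\item[c)] If $\nu(w)=2d$, then $R_w\sim A+wA$. If also $\ell(R_w)\le3$, then $|A|$ is the only $g^1_d$ not pulled back from $Y$.
\end{itemize}
\end{lem}
\begin{proof}
Pull back the diagonal by $(f,f\circ w)$. The result is $w$-invariant and has odd multiplicity at each fixed point. So it equals $R_w+\pi^*E$ with $E\ge0$, and it is equivalent to $A+wA$. This gives a) and the first part of c).

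In b) we have $\deg E\le1$. If $\pi^*E=P+wP$, this divisor lies in a fibre of $f\circ w$. (For $P=wP$, note that $f$ and $f\circ w$ agree to order $3$, so $f$ ramifies at $P$.) Hence the class $R_w-A\sim wA-\pi^*E$ is effective, which proves b).

In c), if $A\not\sim wA$ then $\ell(R_w)\ge4$ by the base point free pencil trick. So $\ell(R_w)\le3$ forces the map given by $|R_w|$ to be $f$ followed by an embedding of $\PP^1$ as a conic. This determines $|A|$.
\end{proof}

\begin{cor}\label{cube}
Let $w\in W\cong(\Z/2\Z)^3$, with $\ell(R_w)\le3$ and $\nu(w)\ge2d-2$, where $d=\gon_\C X$. Then every function of degree $d$ is invariant under some involution in $W$.
\end{cor}
\begin{proof}
The space $L(R_w)$ contains the constants, so it involves at most two non-trivial characters of $W$. Some involution therefore acts trivially on it. Apply Lemma \ref{inv} b).
\end{proof}

\subsection{Reduction at a prime dividing the level}

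Let $N=Mp$ with $p\nmid M$, and let $C=X_0(M)_{\overline\F_p}$. Let $\gamma$ be the gonality of $C$, let $\Fr$ be its Frobenius endomorphism of degree $p$, and let $\Sigma$ be its set of supersingular points. By \cite[VI.6.9]{DR}, $X_0(N)$ has a semistable model whose special fibre consists of two copies of $C$. They are exchanged by $w_p$, and each $P\in\Sigma$ on one is glued to $\Fr P$ on the other. We have $\Fr^2=1$ on $\Sigma$, and
$$s:=\#\Sigma=g(X_0(N))-2g(X_0(M))+1\ge(p-1)\psi(M)/12.$$
Identify $\C$ with $\C_p$. In the Berkovich curve of $X_0(N)$ the two components give points $\xi_1,\xi_2$, joined by disjoint open annuli $U_P$ for $P\in\Sigma$.

\begin{prop}\label{spec}
Suppose $X_0(N)$ has a function $f$ of degree $d<s$ over $\C$. Then there are non-constant functions $f_1,f_2$ on $C$ and a subset $T\subset\Sigma$ such that
$$\deg f_1+\deg f_2+\#T\le d,\qquad f_1(P)=f_2(\Fr P)\ \text{ for all }P\in\Sigma\setminus T.$$
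\end{prop}
\begin{proof}
The Berkovich line is a tree. If $f(\xi_1)\ne f(\xi_2)$, then a point strictly between them has a preimage in every $U_P$, so $d\ge s$. Thus, after a change of coordinate, both $\xi_i$ map to the Gauss point $\xi$. The reductions $f_i$ of $f$ are then non-constant, and $\deg f_i$ is the local degree of $f$ at $\xi_i$.

Let $T$ be the set of $P$ with $\xi\in f(U_P)$. The local degrees above $\xi$ add up to $d$, which gives the inequality. For $P\notin T$, the connected set $f(U_P)$ lies in one residue disc, so the two reductions agree at that node.
\end{proof}

\begin{cor}\label{bad}
Let $d=\gon_\C X_0(N)$. Then
\begin{itemize}
\item[a)] $d\ge\min\{s,2\gamma\}$;
\item[b)] either $d\ge(p+1)\gamma$ or $d+(p-1)\lfloor d/2\rfloor\ge s$.
\end{itemize}
\end{cor}
\begin{proof}
We may assume $d<s$, and then a) is immediate. By symmetry, let $\deg f_1\ge\deg f_2$. If $f_1=f_2\circ\Fr$, then $d\ge(p+1)\deg f_2\ge(p+1)\gamma$. Otherwise $s-\#T\le\deg f_1+p\deg f_2$, so $s\le d+(p-1)\deg f_2$.
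\end{proof}

For the rest of this section let $p$ be odd and let $C$ have genus $0$. Let $V_{a,b}$ be the space of forms of bidegree $(a,b)$ on $C\times C$ vanishing at $(P,\Fr P)$ for all $P\in\Sigma$. The \emph{rank} of a form $\sum m_{ij}x^iy^j$ is the rank of the matrix $(m_{ij})$.

\begin{cor}\label{forms}
If $\gon_\C X_0(N)\le6<s$, then one of $V_{3,3}$, $V_{4,2}$, $V_{5,1}$ contains a form of rank $2$.
\end{cor}
\begin{proof}
Multiply the numerator of $f_1(x)-f_2(y)$ by a form in $x$ of suitable degree which vanishes on $T$. Exchange $x$ and $y$ if necessary.
\end{proof}

Now let $w=w_m$ with $p\mid m$. Put $\iota=\Fr\circ w_{m/p}$, and let $\Sigma_0$ be the set of fixed points of $\iota$ in $\Sigma$.

\begin{lem}\label{odd}
The $w$-anti-invariant part of $L(R_w)$ has a basis whose reductions on the first copy of $C$ are linearly independent elements of
$$\Lambda=\{\varphi\in L(\Sigma_0):\ \varphi(P)+\varphi(\iota P)=0\text{ for all }P\in\Sigma\setminus\Sigma_0\}.$$
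In particular $\ell(R_w)\le1+\dim\Lambda$.
\end{lem}
\begin{proof}
The involution $w$ exchanges $\xi_1$ and $\xi_2$ and maps $U_P$ to $U_{\iota P}$. So $R_w$ consists of two points in $U_P$ for each $P\in\Sigma_0$. Let $\varphi\in L(R_w)$ be anti-invariant, of absolute value $1$ at $\xi_1$ and hence at $\xi_2$. At a node outside $\Sigma_0$ it is regular on the model, which gives the stated condition. At a node $P\in\Sigma_0$ its two reductions have equal order. The sum of these orders is the number of zeros minus the number of poles in $U_P$, so each is at least $-1$. Finally, take a basis of the lattice of those $\varphi$ which are integral at $\xi_1$.
\end{proof}

\section{Upper bounds}

A complex curve of genus $g$ has gonality at most $\lfloor(g+3)/2\rfloor$. In particular, a double cover of a curve of genus at most $4$ has gonality at most $6$. We also use the rulings of a quadric.

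\begin{lem}\label{quadric}
Let $\deg D=2d$. If four linearly independent elements of $L(D)$ satisfy a non-trivial homogeneous quadratic relation, then $\gon_\C X\le d$.
\end{lem}
\begin{proof}
Write the relation as $l_1l_2=l_3l_4$ with $l_i\in L(D)$. The functions $l_1/l_3$ and $l_1/l_4$ are non-constant, and the sum of their zero divisors is at most $D+\operatorname{div}l_1$.
\end{proof}

\section{Results}\label{sec:res}

Throughout, $X=X_0(N)$ and $d=\gon_\C X$.

\subsection{Upper bounds obtained from extra involutions}

\begin{prop}\label{extra}
For $N=136$ and $176$ we have $d=6$.
\end{prop}
\begin{proof}
The involution $w_{17}$ has $4$ fixed points on $X_0(34)$ and none on $X_0(68)$. Each of the $16$ points of $X_0(136)$ above these four is fixed by an element of $w_{17}\langle S,S'\rangle$. The elements $w_{17}$, $Sw_{17}$, $S'w_{17}$ all descend to $w_{17}$ on $X_0(68)$, so they have no fixed points. Hence $\nu(SS'w_{17})=16$, and the quotient has genus $4$.

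The curve $X_0(176)$ is isomorphic to the modular curve of $\Gamma(4)\cap\Gamma_0(11)$, an $S_4$-cover of $X_0(11)$. The matrix $\left(\begin{smallmatrix}11&-6\\22&-11\end{smallmatrix}\right)$ represents $w_{11}$, has trace $0$, and commutes up to sign with $\operatorname{SL}_2(\Z/4\Z)$. So it defines an involution which has a non-cuspidal fixed point and commutes with $S_4$. It therefore fixes a whole fibre of $24$ points. As $g(X)=19$, the quotient has genus at most $4$.

In both cases $d\le6$, and Lemma \ref{inv} a) excludes $d=5$.
\end{proof}

\subsection{Upper bounds obtained from explicit functions}

\begin{prop}\label{p82}
For $N=82$ we have $d=5$.
\end{prop}
\begin{proof}
Let $x=q^{-1}+2q+2q^2+3q^3+\cdots$ be the Hauptmodul of $X_0^+(41)$, and put $z=x(2\tau)$. The curve $X_0(41)$ is
$$y^2=F(x)=x^8+4x^7-8x^6-66x^5-120x^4-56x^3+53x^2+36x-16.$$
The genus $3$ curve $Y=X/w_{41}$ has as a smooth affine model the modular equation
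$$\Phi=x^3+z^3-x^2z^2+4x^2+3xz+4z^2+4x+4z=0,$$
whose discriminant in $z$ is $4xF(x)$. Put $r=2y/\Phi_z$ and $\mu=(z^2+2z-x^2z+2x^2+2x)/x$. Then $r$ is $w_{41}$-anti-invariant and
$$r^2=(x^4-8x^2-12x+2x^2z-8z-3z^2)/x.$$
Let $c$ be the cusp of $Y$ where $x$ has a double pole, and put $D=3c+(0,-2)$. Inspecting the two cusps and the points with $x=0$ gives $\mu\in L(D)$ and $r^2\in L(2D)$.

At the three points $(-1,-1)$ and $(\zeta_6^{\pm1},\zeta_6^{\mp1})$ we have $\mu=0$ and $r^2=-8$. So $\mu$ and $r-\sqrt{-8}$ are independent elements of $L(\pi^*D)$ with three common zeros. Their quotient has degree at most $8-3=5$.
\end{proof}

\begin{prop}\label{p113}
For $N=113$ we have $d=5$.
\end{prop}
\begin{proof}
Let $\omega_i=q^i+O(q^4)$, $1\le i\le3$, be the basis of the $w_{113}$-invariant cusp forms of weight $2$. Put
\begin{align*}
x&=\omega_2/\omega_3=q^{-1}+1+q+q^2+q^5+q^7+q^8+q^9+2q^{10}+\cdots,\\
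y&=\omega_1/\omega_3=q^{-2}+q^{-1}+3+2q+2q^2+2q^3+3q^4+3q^5+4q^6+5q^7+7q^8+8q^9+\cdots.
\end{align*}
With $u=x^2-x-y+1$, the canonical model of $Y=X_0^+(113)$ is
$$u\,(y^2-xy-3y+x+3)=x(y-x-1).$$
Its points at infinity are the cusp, $P=(1:1:0)$ and $Q_1=(1:0:0)$. Let $Q_2,Q_3$ be the points with $x=3$ and $y^2-7y+9=0$, and put $D=P+Q_1+Q_2+Q_3$. Define
$$\lambda=\frac{1-u}{x-3},\qquad\mu=\frac{(3-y)u+x}{x-3}.$$
Then $\lambda$ has polar divisor $D$, and $\mu\in L(D+P)$.

Consider the anti-invariant cusp forms $g_1=q^3-2q^4+q^5+2q^7-\cdots$ and $g_2=q^4-q^5-q^7+\cdots$. The products $xg_i$ are again cusp forms, so $g_i/\omega_3\in L(R_{w_{113}})$, where $\nu(w_{113})=8$. Thus $g_2/g_1$ has degree at most $4$ on $Y$, and comparing expansions up to $q^8$ gives $g_2/g_1=\lambda$. It follows that
$$r=\omega_3/g_1=1+q-q^2-3q^3-6q^4-6q^5-5q^6-q^7+10q^8+\cdots$$
has polar divisor $\pi^*D$. Now
$$r^2+7\lambda^2=1+2\lambda+4\mu,$$
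because both sides lie in $L(2D)$ and agree up to $q^8$.

The right side has at most a simple pole at $Q_i$. So at each of the six points above $Q_1,Q_2,Q_3$, at most one of the functions $r\pm\sqrt{-7}\,\lambda\in L(\pi^*D)$ has a pole. One of them therefore has degree at most $3+2=5$.
\end{proof}

\begin{prop}\label{p106}
For $N=106$ we have $d\le6$.
\end{prop}
\begin{proof}
Let $\omega_i=q^i+O(q^3)$, $i=1,2$, be the basis of the differentials of $Z=X/\langle w_2,w_{53}\rangle$. Put
$$x=\omega_1/\omega_2=q^{-1}+1+q+q^4+2q^5+q^6+2q^7+q^9+\cdots,\qquad 2y=x^3-2x^2+1-\frac q{\omega_2}\frac{dx}{dq}.$$
Then $Z$ is the curve $y^2-(x^3-2x^2+1)y=2x^2-x$.

Take the cusp forms $g_1=q^3-q^5+q^6-\cdots$ and $g_2=q^2-q^3-2q^4+2q^6-\cdots$, on which $(w_2,w_{53})$ acts by $(-,+)$ and $(-,-)$, respectively. Put $r_i=\omega_2/g_i$, so that
$$r_1=q^{-1}-1-q-3q^4+q^6-2q^7-\cdots,\qquad r_2=1+2q^3-2q^4-2q^6-2q^8+\cdots.$$
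The products $xg_i$ are cusp forms. So $g_i$ shares with $\omega_2$ the $8$ zeros above $x=\infty$, as well as $6$ fixed points of an involution. Hence $r_i^2$ has degree at most $4$ on $Z$, and the expansions give
$$r_1^2=\frac{4(x-3)y-7x^2+8x+4}{(2x-1)^2},\qquad r_2^2=\frac{y-x+4}{y-x}.$$
Their polar divisors are $2\infty+2(\frac12,0)$ and $2(0,0)+2(1,1)$, where $\infty$ is the cusp.

Let $\theta^2=3\theta+2$ and $D=(0,0)+(1,1)+(\theta,-1)$. The function
$$\varphi=\frac{2x^3-3x^2-3x+2-2y}{x(x-1)(x-\theta)}$$
lies in $L(D)$ and vanishes at $\infty$ and $(\frac12,0)$. So $1,\varphi,\varphi r_1,r_2$ lie in the Riemann--Roch space of the pullback of $D$, which has degree $12$. They are independent, since $\varphi$ is non-constant and $r_1,r_2$ have different non-trivial characters. We have
$$(\varphi r_1)^2-(\theta-4)r_2^2=(2-\theta)\varphi^2+(2\theta-8)\varphi+5-\theta.$$
Indeed, both sides lie in $L(2D)$, their expansions in $1/x$ at the cusp agree up to $x^{-5}$, and both equal $-3-\theta$ at the other pole of $x$. Now apply Lemma \ref{quadric}.
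\end{proof}

\subsection{Lower bounds obtained by counting points}

\begin{prop}\label{pts}
We have $d\ge7$ for $N=160,170,172,178,189,196,198,200,249,291$.
\end{prop}
\begin{proof}
The table gives lower bounds for the numbers of supersingular points, cusps and ordinary points in $X(\F_q)$. Each total exceeds $6(q+1)$, so Lemma \ref{count} applies.
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}\hline
$N$&$q$&points&$N$&$q$&points\\\hline
160&9&$48+16$&196&9&$56+6$\\
170&9&$54+8$&198&25&$144+16$\\
172&9&$44+6+12$&200&9&$60+4$\\
178&9&$46+4+14$&249&4&$28+4$\\
189&4&$24+12$&291&4&$33+4$\\\hline
\end{tabular}
\end{center}
The ordinary points have discriminants $-8,-32,-20$. There are $4,8,0$ of these for $N=172$ and $6,4,4$ for $N=178$.
\end{proof}

\subsection{Lower bounds obtained from involutions}

\begin{prop}\label{six}
We have $d\ge6$ for $N=108,112,117,144,179$.
\end{prop}
\begin{proof}
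Suppose $d=5$. A function of degree $5$ is invariant under no involution. For $N=179$ we have $\nu(w_{179})=20$, contradicting Lemma \ref{inv} a).

For $N=112,117,144$ take $w=w_7,w_{117},w_{144}$, respectively, so that $\nu(w)=8$. The quotient has genus $4$ or $5$ and is not hyperelliptic, by (K1). Clifford's theorem gives $\ell(\eta)\le2$, so $\ell(R_w)\le3$. Moreover $w$ lies in a subgroup $(\Z/2\Z)^3$ of $\langle S,S',w_7\rangle$, $A_4\times\langle w_{13}\rangle$, $S_4\times A_4$, respectively. This contradicts Corollary \ref{cube}.

The function field of $X_0(108)$ is generated by two copies of that of $X_0(36)$. Each is a cyclic cubic cover of $X_0(12)\cong\PP^1$ with three branch points. The two branch sets are disjoint because $g(X)=10$. So $X$ is a smooth intersection of two cubics in $\PP^3$, a model which we believe was first noticed by Elkies. By \cite{Bas} its gonality is $9$ minus the largest degree of a collinear divisor. That degree is at most $3$, so $d\ge6$.
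\end{proof}

\begin{prop}\label{eight}
We have $d\ge8$ for $N=132,140,152$.
\end{prop}
\begin{proof}
Let $W\cong(\Z/2\Z)^3$ be the Atkin--Lehner group for $N=132,140$, and $\langle S,S',w_{19}\rangle$ for $N=152$. Its involutions with fixed points are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$N$&$w,w'$ with $\nu=12$&$\nu=8$&$\nu=4$\\\hline
132&$w_{11},w_{44}$&$w_{132}$&$w_4$\\
140&$w_{35},w_{140}$&$w_{20}$&$w_4$\\
152&$Sw_{19},S'w_{19}$&&$S,S'$\\\hline
\end{tabular}
\end{center}
By Corollary \ref{cube} and ($*$), it suffices to prove $\ell(R_w)\le3$.

The curve $X/W$ has genus $1$. For a character $\chi$ with $\chi(w)=-1$, the $\chi$-part of $L(R_w)$ is the space of sections of a line bundle on $X/W$ of degree $3-\frac18\sum_{\chi(u)=-1}\nu(u)$. These degrees are $1,0,0,-1$ for $N=132,140$ and $1,1,0,-1$ for $N=152$. One of the parts of degree $0$ consists of the functions with divisor $R_{w'}-R_w$, and the other parts have total dimension at most $2$. So it is enough to show that no function $h$ has this divisor.

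Such an $h$ is an eigenfunction of $W$. It is invariant under the involutions in the last column, since it is finite and non-zero at their fixed points. For $N=152$ it descends to a function of degree $3$ on $X_0(38)$ with rational divisor, contradicting (K2).

Now let $N=4M$ with $M=33$ or $35$, and write $w=w_m$. Conjugating $w_4$ to $S$, we may take $w'=Sw_m$, and then $h$ descends to $X_0(2M)$. Let $\pi_1:X_0(2M)\to X_0(M)$ be the natural map, and let $D$ be the sum of the two fixed points of $w_m$ of discriminant $-m$ on $X_0(M)$. The images of $R_w$ and $R_{w'}$ are $\pi_1^*D$ and $w_2\pi_1^*D$.

The model of $X_0(2M)$ at $2$ is regular, with two components meeting in $4$ points. The line bundles of these two divisors extend to it with multidegrees $(2,4)$ and $(4,2)$. The difference is not a multiple of $(4,-4)$, so the divisors are not equivalent.
\end{proof}

\subsection{Lower bounds obtained from a small prime dividing the level}

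\begin{prop}\label{small}
The following lower bounds hold.
\begin{center}
\begin{tabular}{|c|cccc|ccccc|}\hline
$N$&114&122&130&154&147&150&162&180&192\\\hline
$p$&2&2&2&2&3&3&2&5&3\\
$s$&8&7&8&8&10&16&9&24&16\\
$\gamma\ge$&4&3&4&4&2&2&2&2&2\\\hline
$d\ge$&8&6&8&8&6&8&6&8&8\\\hline
\end{tabular}
\end{center}
\end{prop}
\begin{proof}
Apply Corollary \ref{bad} a) to the first four levels and b) to the others. It remains to bound $\gamma$; see also \cite{DN}. In the last five cases $C$ has positive genus.

The curves $X_0(61)$, $X_0(65)$, $X_0(77)$ have genus $4,5,7$ and are double covers of curves of genus $1,1,2$. The Castelnuovo--Severi inequality gives the bounds for these.

The genus $5$ curve $X_0(57)$ has more than $10$ points over $\F_4$, so it is not hyperelliptic modulo $2$. Its involution $w_{19}$ has a quotient of genus $3$, so it acts freely, also modulo $2$. A $g^1_3$ would be unique, so it would have a $w_{19}$-stable fibre. This is impossible in odd degree.
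\end{proof}

\begin{prop}\label{large}
For the levels in Table \ref{T2} we have $\gon_\Q X=\gon_\C X=\psi(N)/48$.
\end{prop}
\begin{proof}
For the upper bound, map to the hyperelliptic curve $X_0(48)$, or to $X_0(191)$ if $N=573$.

Write $N=3M$, and let $c$ be the number of cusps of $C$ defined over $\F_9$. In each case $48\mid\psi(M)$ and $\psi(M)<24(c+10)$. The proof of Lemma \ref{count} gives
$$10\gamma\ge\psi(M)/6+c>10\,(\psi(M)/48-1),$$
so $4\gamma\ge\psi(N)/48$. Also $s/2\ge\psi(M)/12=\psi(N)/48$. Apply Corollary \ref{bad} b) with $p=3$.
\end{proof}

\subsection{Lower bounds obtained from two rational components}

In the tables below, $z$ is a coordinate on $C$. A pair $(u,t)$ stands for the two supersingular points with $z^2-uz+t=0$. In eta quotients we write $\eta_k=\eta(k\tau)$.

\begin{prop}\label{ranks}
We have $d\ge6$ for $N=181$, and $d\ge8$ for $N=102,211$. We have $d\ge7$ for $N=175,197,201,229,233,241,247$.
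\end{prop}
\begin{proof}
Take $w=w_{51}$ for $N=102$ and $w=w_N$ otherwise. For the levels in the table we choose $z$ so that $\iota$ acts as $z\mapsto z^p$.
\begin{itemize}
\item For prime $N$, take $p=N$ and $z=j$.
\item For $N=102$, take $p=17$ and $z=\sqrt3\,(h+6)/(h+12)$, where $h=72\eta_2\eta_6^5/(\eta_1^5\eta_3)$.
\item For $N=175$, take $p=7$ and $z=i(h+1+2i)/(h-1-2i)-3$, where $h=5\eta_{25}/\eta_1$ and $i^2=-1$.
\end{itemize}
\begin{center}\footnotesize
\begin{tabular}{|c|l|l|c|}\hline
$N$&$\Sigma_0$&$\Sigma\setminus\Sigma_0$&$\rho$\\\hline
102&$\pm1,\pm7,0,\infty$&$(0,7),(\pm8,5),(\pm1,3)$&5\\
175&$1,2,4,6,3,5$&$(0,4),(5,5),(3,6),(6,6),(3,5)$&5\\
181&$36,173,175,64,146$&$(72,159),(6,86),(33,150),(32,151),(108,154)$&4\\
197&$0,22,72,120,131$&$(48,53),(84,63),(179,8),(122,196),(29,109),(118,184)$&5\\
211&$28,40,82,148,198,114$&$(90,206),(59,88),(27,86),(49,146),(25,97),(155,23)$&6\\
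229&$27,60,172,214,93$&$(67,16),(215,84),(209,2),(174,175),(197,86),(166,216),(178,122)$&5\\
241&$8,28,64,240,93,216$&$(213,79),(230,156),(130,25),(35,211),(214,44),(75,180),(81,117)$&5\\\hline
\end{tabular}
\end{center}
The condition which $(u,t)$ imposes in Lemma \ref{odd} takes the value $2$ on the function $1$, and the value $(u-2a)/(a^2-ua+t)$ on $1/(z-a)$. Use the first $\rho$ pairs, the function $1$, and the first $\rho-1$ points $a\in\Sigma_0$. The resulting determinant is non-zero modulo $p$. Hence $\ell(R_w)\le\#\Sigma_0+2-\rho$, and $\nu(w)=2\,\#\Sigma_0$.

For $N=201,233,247$ we have $\nu(w)=12$, and $\ell(R_w)\le3$ by (K3).

The case $N=102$ now follows from Corollary \ref{cube} and ($*$).

For $N=181$ with $d=5$, and for $N=175,201,233,241,247$ with $d\le6$, Lemma \ref{inv} a), c) and ($*$) show that the $g^1_d$ is unique. This contradicts (K2).

For $N=197,211,229$ we have $\ell(R_w)\le2$. Suppose $2d-2\le\nu(w)$. By (K3) and Lemma \ref{inv} b), $L(R_w)$ is spanned by $1$ and a function of degree $d$ defined over $\Q$. Its poles form a Galois-stable subset of $R_w$. But $R_w$ is one orbit of size $10$ for $N=197,229$, and two orbits of sizes $3$ and $9$ for $N=211$. This is a contradiction.
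\end{proof}

\begin{prop}\label{p134}
We have $d\ge8$ for $N=134$.
\end{prop}
\begin{proof}
Let $w=w_{134}$, so $\nu(w)=14$, and suppose $d\le7$. By Lemma \ref{inv}, ($*$) and (K2), we have $d=7$, $R_w\sim A+wA$ and $\ell(R_w)\ge4$.

Take $p=67$ and $h=(\eta_1/\eta_2)^{24}$. Put $x=(h+64)^2/h-33$ and $z=(h-64)/(h+64)$, so $z^2=(x-22)/(x-34)$. The set $\Sigma_0$ lies above $x=34,0,\pm7$. The other supersingular points lie above the roots of $(x-12)(x^2+12x-2)(x^2+8x+8)$. Solving the conditions, we find that $\Lambda$ has the basis $B_0/B$, $zB_1/B$, $zB_2/B$, where
$$B=x^3-49x,\quad B_0=x^3+x^2+23x-4,\quad B_1=x^2-x+13,\quad B_2=x^3-4x-11.$$

So $\ell(R_w)=4$, and a basis of $L(R_w)$ satisfies a quadratic relation because $R_w\sim A+wA$. Reducing it and separating even and odd parts gives a non-trivial identity
$$(x-34)(aB^2+bB_0^2)=(x-22)\,Q(B_1,B_2)$$
with $Q$ a quadratic form. Setting $x=22$ shows that $aB^2+bB_0^2$ is proportional to $B_0^2-100B^2$. Setting $x=34$ shows that $Q(B_1,B_2)$ is divisible by $B_2-43B_1=(x-34)(x^2-9x+1)$. But $x^2-9x+1$ does not divide $B_0^2-100B^2$.
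\end{proof}

\begin{prop}\label{seven}
We have $d\ge7$ for $N=148,153,157,163,193$.
\end{prop}
\begin{proof}
We apply Corollary \ref{forms}, with $p$ the largest prime dividing $N$. The last column below gives the dimensions of $V_{3,3},V_{4,2},V_{5,1}$, found by Gaussian elimination. For $N=148$ and $153$, each system splits into three small blocks under $z\mapsto\zeta_3z$.
\begin{center}\footnotesize
\begin{tabular}{|c|l|l|c|}\hline
$N$&coordinate&$\Sigma$&dim.\\\hline
148&$j(2\tau)=6912z^3/(z^3+1)^2$&$(z^6-11z^3+1)(z^{12}-3z^9-10z^6-3z^3+1)=0$&$1,0,0$\\
153&$j(3\tau)=27z^3(z^3+8)^3/(z^3-1)^3$&$z(z^3+8)(z^3-2)(z^3+1)(z^6-3z^3+3)=0$&$0,0,0$\\
157&$z=-6(j-79)/(j+7)$&$0,1,\infty,(85,95),(67,25),(16,92),(8,82),(100,139)$&$3,2,0$\\
163&$z=(j-98)/(j-127)$&$0,\infty,(34,54),(64,26),(47,128),(2,25),(68,2),(45,53)$&$2,1,0$\\
193&$z=(j-42)/(j-169)$&$0,\infty,(16,86),(164,177),(79,79),(153,54),$&$1,0,0$\\
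&&$(132,16),(24,30),(102,47)$&\\\hline
\end{tabular}
\end{center}
We check that the non-zero spaces contain no form of rank $2$. Write $u=x+y$ and $t=xy$. Let $[c_0,\dots,c_n]$ denote $\sum c_i\alpha^{n-i}\beta^i$, and let $\Delta_{ijk}$ be the principal minor of the coefficient matrix on the indices $i,j,k$.

For $N=148$, the space $V_{3,3}$ is spanned by $4-9ut-4u^3+4t^3$, which has rank $3$. For $N=193$, it is spanned by
$$5u^3-55u^2t+ut^2+80u^2-42ut-51t^2-43u+9t,$$
which has $\Delta_{013}=125$.

For $N=163$, the space $V_{4,2}$ is spanned by the rank $3$ form
$$(-81x^3+9x^2-35x-46)y^2+(5x^4-14x^3-33x^2-39x-30)y+6x^4-30x^3+34x^2+5x.$$
The general element of $V_{3,3}$ is
\begin{align*}
&\alpha(u^3+u^2t+88u^2-99ut-10t^2-41u-17t)\\
&+\beta(6u^2t+5ut^2+46u^2+5ut-29t^2+30u+27t).
\end{align*}
Here $\Delta_{013}=\alpha[-78,-62,34]$ and $\Delta_{023}=\alpha[8,82,134]$. They vanish together only if $\alpha=0$, and then a non-zero form has rank $4$.

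For $N=157$, the general element of $V_{4,2}$ has the following matrix, with rows $y^2,y,1$ and columns $x^4,\dots,1$:
$$\alpha\begin{pmatrix}0&29&64&-50&-24\\0&2&73&53&-57\\1&-10&6&70&0\end{pmatrix}
+\beta\begin{pmatrix}0&-41&85&77&-4\\1&-45&-47&-27&-14\\0&-69&9&75&0\end{pmatrix}.$$
The three maximal minors containing the outer columns are non-zero multiples of $[-35,0,49,119]$, $[2,-5,8,6]$ and $[40,4,31,14]$. These have no common factor. The general element of $V_{3,3}$ is
\begin{align*}
&\alpha(-8u^3+88u^2t+78ut^2-13u^2-4ut-68t^2+33u+89t)\\
&+\beta(60u^3-10u^2t-49ut^2+22u^2+55ut+94t^2+111u+86t)\\
&+\delta(x-y)(18u^2-19ut+t^2-32u-74t-78).
\end{align*}
For this form,
\begin{align*}
\Delta_{013}&=[-8,60][32,-35,28]+\delta^2[104,119],\\
\Delta_{023}&=[-8,60][-65,74,-2]+\delta^2[71,105],\\
\Delta_{012}&=[13,38,53,52]+\delta^2[107,103].
\end{align*}
Eliminating $\delta^2$ gives the coprime forms $[-8,60][83,129,77,38]$ and $[13,96,74,49,39]$. So rank $2$ forces $\alpha=\beta=0$. The remaining form has rank $4$.
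\end{proof}

\section{The action of Galois and of involutions on pencils}\label{sec:four}

Four levels are left. For these we study how the pencils $g^1_6$ are permuted.

\begin{prop}\label{four}
We have $d\ge7$ for $N=187,212,217,277$.
\end{prop}
\begin{proof}
The genera are $g=17,25,19,22$, respectively. A $g^1_5$ would be unique, contradicting (K2). Suppose $d=6$. By (K2) there are at least two pencils $g^1_6$. We begin with three observations.

\emph{(i) Any two pencils map $X$ birationally onto a curve in $\PP^1\times\PP^1$.} Otherwise $X$ is a double cover of a curve of genus at most $4$, or a triple cover of a curve of genus $1$. The first case is excluded by (K4), as all $\nu(w_m)\le12$. In the second the cover is unique, hence defined over $\Q$, contradicting (K2).

The image has arithmetic genus $25$. If $m_P$ points of $X$ lie above a point $P$, we get
\begin{equation}\label{delta}
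\sum_P\binom{m_P}2\le25-g.
\end{equation}

\emph{(ii) There are at most five pencils, and exactly two if $g\ge22$.} This is Accola's argument \cite{Acc}. Let $|A_1|,\dots,|A_k|$ be distinct pencils, with $k\le6$. By (i), each $|A_i|$ with $i<k$ separates the points of a general member of $|A_k|$. So that member imposes at least $k$ conditions on $|A_1+\dots+A_k|$. By induction, $\ell(A_1+\dots+A_k)\ge1+k(k+1)/2$. For $k=6$ this contradicts Riemann--Roch. For $k=3$ it gives a birational $g^6_{18}$, so $g\le21$ by Castelnuovo's bound.

\emph{(iii) Let $u$ be an Atkin--Lehner involution.} If $u$ moves a pencil, then $X/u$ is birational to a sextic in $\operatorname{Sym}^2\PP^1=\PP^2$. If $u$ preserves a pencil, then it acts non-trivially on $\PP^1$, by ($*$). The two fixed fibres then split $R_u$ into two parts of even size. If $u$ preserves two pencils, then $R_u$ maps to the four fixed points of $u$ on $\PP^1\times\PP^1$.

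\smallskip
\emph{The case $N=212$.} The two pencils embed $X$ in $\PP^1\times\PP^1$. An involution exchanging them has $12$ fixed points, and one preserving them has at most $4$. The involutions $w_4,w_{53},w_{212}$ have $4,0,12$ fixed points. So the first two preserve the pencils while their product does not, which is absurd.

\smallskip
\emph{The case $N=217$.} By (K3), $w_{217}$ preserves every pencil. As $\nu(w_{31})=12$, inequality \eqref{delta} shows that $w_{31}$ cannot preserve two pencils. So it moves the pencil of some function $f$. Under $(f,f\circ w_{31})$ the preimage of the diagonal is exactly $R_{w_{31}}$. Hence the $8$ fixed points of $w_{217}$ map to its two fixed points off the diagonal. This contradicts \eqref{delta}.

\smallskip
\emph{The case $N=187$.} By (K3), $w_{187}$ preserves every pencil. We have $\nu(w_{187})=\nu(w_{17})=8$. By \eqref{delta}, a pencil is determined by its splitting of $R_{w_{187}}$.

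The points of $R_{w_{17}}$ are defined over the Hilbert class field of $\Q(\sqrt{-17})$, which has degree $8$. The set $R_{w_{187}}$ consists of $2$ points of discriminant $-187$ and $6$ of discriminant $-748$. So there is a Galois element $\sigma$ which is trivial on $R_{w_{17}}$ and has orbits of sizes $1,1,3,3$ on $R_{w_{187}}$. The involution $w_{17}$ commutes with $\sigma$ and acts freely on $R_{w_{187}}$, so it exchanges the orbits of equal size. Thus every $\sigma$-stable splitting into even parts is $w_{17}$-stable. A pencil moved by $w_{17}$ would therefore have six images under $\langle\sigma,w_{17}\rangle$, contradicting (ii).

So both involutions preserve every pencil. Choose two pencils. The two involutions have disjoint sets of fixed points on $\PP^1\times\PP^1$, and \eqref{delta} forces exactly two fixed points of $X$ above each of these eight points. Now a pencil is also determined by its splitting of $R_{w_{17}}$, so $\sigma$ preserves both pencils. Having order $3$ on $R_{w_{187}}$, it preserves each part of both splittings. It then preserves each of the four pairs, and so each point. This is a contradiction.

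\smallskip
\emph{The case $N=277$.} Suppose $w_{277}$ preserves the two pencils. Galois permutes its four fixed points on $\PP^1\times\PP^1$ through a $2$-group, and is transitive on the $6$ points of $R_{w_{277}}$. So these $6$ points lie above at most two points, contradicting \eqref{delta}.

Hence the genus $10$ curve $Y=X_0^+(277)$ is a smooth plane sextic. Its unique $g^2_6$ is defined over $\Q$, and gives a map $Y_{\F_2}\to\PP^2$ whose image is not a line. The trace formula gives
$$\#Y(\F_2)=8,\qquad\#Y(\F_4)=16,\qquad\#Y(\F_8)=11.$$
If the map is birational, then it is an embedding, but $\#\PP^2(\F_2)=7$. If its image is rational, then $Y_{\F_2}$ has a function of degree at most $3$, so $\#Y(\F_4)\le15$. Otherwise $Y_{\F_2}$ is a double cover of an elliptic curve $E$ with $\#E(\F_2)\ge4$ and $\#E(\F_4)\ge8$. This forces $E$ to have trace $-1$, so $\#E(\F_8)=4$ and $\#Y(\F_8)\le8$. Each case is impossible.
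\end{proof}

\section{Proofs of the main results}

Theorem \ref{main} follows from the bounds cited in Table \ref{T1} and from Proposition \ref{large}.

\begin{proof}[Proof of Theorems \ref{penta} and \ref{hexa}]
In \cite[\S7.3]{NO} it is shown that $\#X_0(N)(\F_{p^2})>6(p^2+1)$ for some $p\nmid N$, for all $N>335$ and for two explicit lists of smaller levels. By Lemma \ref{count}, these curves have $\C$-gonality at least $7$. By \cite[\S5.4]{NO}, the same bound holds for
$$N=174,186,194,202,204,210,214,219,257,281,293.$$
Every other level either has its $\C$-gonality determined in the tables of \cite{NO}, or appears in Table \ref{T1}, or is one of
$$170,172,178,180,187,189,193,197,198,201,212,217,229,233,241,247,249,277,291.$$
(We do not use the entry for $N=197$ in \cite{NO}.) The levels in this last list have $\C$-gonality at least $7$, by Propositions \ref{pts}, \ref{small}, \ref{ranks}, \ref{seven} and \ref{four}. Collecting the entries equal to $5$ and to $6$ gives the two theorems.
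\end{proof}

\section{Limits of our methods}

Nine entries of Table \ref{T1} remain intervals, and we do not classify the curves of $\C$-gonality $7$. Corollary \ref{forms} has an evident analogue in degree $7$, with larger spaces of forms. It gives only a necessary condition, so a solution modulo $p$ must still be confirmed in characteristic $0$. The proof of Proposition \ref{large} covers only finitely many levels, because counting points over $\F_9$ bounds $\gamma$ from below by about $\psi(M)/60$ rather than $\psi(M)/48$.

\section{Summary of results}

Table \ref{T1} lists the $34$ levels at which \cite{NO} gives an interval for the $\C$-gonality. The columns LB and UB refer to the propositions proving the lower and upper bounds. A blank means that the bound is the one in \cite{NO}. In Table \ref{T2}, $c$ is the number of cusps used in Proposition \ref{large}.

\begin{table}[ht]\centering\small
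\begin{tabular}{|c|c|c|c|c|c||c|c|c|c|c|c|}\hline
$N$&$g$&\cite{NO}&$\gon_\C$&LB&UB&$N$&$g$&\cite{NO}&$\gon_\C$&LB&UB\\\hline
82&9&$[5,6]$&5&&\ref{p82}&150&19&$[6,8]$&8&\ref{small}&\\
102&15&$[6,8]$&8&\ref{ranks}&&152&17&$[6,8]$&8&\ref{eight}&\\
106&12&$[6,7]$&6&&\ref{p106}&153&15&$[5,8]$&$[7,8]$&\ref{seven}&\\
108&10&$[5,6]$&6&\ref{six}&&154&21&$[5,12]$&$[8,12]$&\ref{small}&\\
112&11&$[5,6]$&6&\ref{six}&&157&12&$[5,7]$&7&\ref{seven}&\\
113&9&$[5,6]$&5&&\ref{p113}&160&17&$[6,8]$&$[7,8]$&\ref{pts}&\\
114&17&$[6,8]$&8&\ref{small}&&162&16&$[5,6]$&6&\ref{small}&\\
117&11&$[5,6]$&6&\ref{six}&&163&13&$[5,8]$&$[7,8]$&\ref{seven}&\\
122&14&$[5,6]$&6&\ref{small}&&175&15&$[6,8]$&$[7,8]$&\ref{ranks}&\\
130&17&$[6,8]$&8&\ref{small}&&176&19&$[6,8]$&6&&\ref{extra}\\
132&19&$[6,8]$&8&\ref{eight}&&179&15&$[5,6]$&6&\ref{six}&\\
134&16&$[6,8]$&8&\ref{p134}&&181&14&$[5,6]$&6&\ref{ranks}&\\
136&15&$[5,8]$&6&\ref{extra}&\ref{extra}&192&21&$[6,8]$&8&\ref{small}&\\
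140&19&$[6,8]$&8&\ref{eight}&&196&17&$[6,8]$&$[7,8]$&\ref{pts}&\\
144&13&$[5,6]$&6&\ref{six}&&200&19&$[6,8]$&$[7,8]$&\ref{pts}&\\
147&11&$[5,6]$&6&\ref{small}&&211&17&$[6,8]$&8&\ref{ranks}&\\
148&17&$[5,8]$&$[7,8]$&\ref{seven}&&223&18&$[7,8]$&$[7,8]$&&\\\hline
\end{tabular}
\medskip
\caption{$\C$-gonalities of $X_0(N)$.}\label{T1}
\end{table}

\begin{table}[ht]\centering\small
\begin{tabular}{|c|cccccccccccccc|}\hline
$N$&240&336&384&480&528&573&624&672&768&816&912&960&1056&1344\\\hline
$c$&12&12&16&16&12&2&12&16&16&12&12&24&16&24\\
$\gon$&12&16&16&24&24&16&28&32&32&36&40&48&48&64\\\hline
\end{tabular}
\medskip
\caption{Gonalities of $X_0(N)$, over both $\Q$ and $\C$, at some large levels.}\label{T2}
\end{table}

\end{document}
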